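\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eJ}{\eta_{\mathrm{J}}}
\newcommand{\eB}{\eta_{\mathrm{B}}}

\begin{document}
\title{Joint measurements and exact sharpness thresholds for multipartite nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive hybrid hidden-variable models from joint measurements and no-signaling in a regime where every observer's measurements may be incompatible. For $N$ observers, each with two dichotomous observables of sharpness $\eta_i$, all quantum correlations can be simulated by $k$ noncommunicating groups if and only if $\prod_i\max(1,2\eta_i^2)\le 2^{N-k+1}$. We also find the largest violation of any inequality for such models. In particular, genuine multipartite nonlocality is possible exactly when $\eta_1\cdots\eta_N>1/\sqrt2$. For an arbitrary finite incompatible set of qubit measurements, we prove that the $N$-particle Bell threshold exceeds the joint measurability threshold by an amount of exact order $1/N$, and that stabilizer states attain this order.
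\end{abstract}

\maketitle

\section{introduction}

Fine \cite{fine} showed that a local hidden-variable model amounts to a joint distribution of all the observables in a Bell test. Noncommuting observables acquire a joint distribution when they are measured unsharply enough \cite{busch}, and this was used to derive bipartite Bell inequalities and Mermin's inequality \cite{and,son}. Xiang and Ren \cite{xr} applied the idea to Svetlichny's inequality (SI) \cite{svet,seev}. They proved that a joint measurement on one of $N$ particles, together with no-signaling, implies SI, and they deduced its quantum bound.

Later work has asked what happens when the measurements are incompatible, that is, not jointly measurable. Any incompatible pair of dichotomous observables can violate a bipartite Bell inequality \cite{wolf}. Some larger incompatible sets cannot \cite{hirsch,bene,sr}, and so cannot give genuine multipartite nonlocality either. Two recent results are closest to ours. Porto \textit{et al.} \cite{porto} showed that a pair of Pauli observables of sharpness $2^{-1/4}$, used by at least two observers, gives neither genuine multipartite steering nor genuine multipartite nonlocality. Pl\'avala, G\"uhne, and Quintino \cite{pgq} proved that every finite incompatible set of qubit measurements gives Bell nonlocality when sufficiently many observers use it. For the Pauli pair they found the critical sharpness to be $2^{-1/4}$ for two observers and, numerically, about $0.794$ for three. They left open how many observers are needed in general, and which states suffice.

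Here we determine the critical sharpness for two dichotomous settings, for every number of observers and every level between Svetlichny's models and fully local ones. Let observer $i$ have sharpness $\eta_i$, and consider models in which the observers form $k$ noncommunicating groups. We prove that the largest factor by which quantum mechanics can exceed the bound of any inequality for these models is
\begin{equation}
V_k=\max\Big\{1,\;2^{-(N-k+1)/2}\prod_{i=1}^N\max\big(1,\sqrt2\,\eta_i\big)\Big\},
\label{main}
\end{equation}
and that a model exists for every state whenever $V_k=1$. This holds in every dimension and includes inequalities with marginal terms. The quantum bound of Ref.~\cite{xr} is the case $k=2$, $\eta_i=1$, applied to SI. The violations that we need come from the known Mermin--Svetlichny inequalities \cite{bancal}. What is new is the family of models showing that no other inequality does better. We then treat arbitrary qubit measurements and answer the two questions of Ref.~\cite{pgq}: the required number of observers is inversely proportional to the distance from the joint measurability threshold, and one encoded Bell pair suffices. A recent preprint \cite{gms}, which we know only by its title, concerns exact boundaries for genuine multipartite steering and may overlap with our case $k=2$.

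\section{derivation of hybrid models}

This section uses only joint measurements and no-signaling. The quantum realization follows in Sec.~III.

Observer $i$ chooses a setting $x_i$ from a finite set and obtains $a_i=\pm1$. For $2\le k\le N$, let $\cH_k$ be the convex hull of the correlations
\begin{equation}
P(a|x)=\prod_{j=1}^k P_j(a_{G_j}|x_{G_j}),
\label{hybrid}
\end{equation}
where $G_1,\dots,G_k$ is any partition of the observers into nonempty groups. The conditional distributions $P_j$ are arbitrary, so signaling inside a group is allowed. The set $\cH_N$ consists of the Bell-local correlations. Correlations outside $\cH_2$ are genuinely multipartite nonlocal in Svetlichny's sense.

Let $F_i$ be the linear map on correlations that reverses the outcome $a_i$, and put
\begin{equation}
T_i(s)=\frac{1+s}{2}\,\mathrm{id}+\frac{1-s}{2}\,F_i ,\qquad s\in\mathbb{R}.
\label{T}
\end{equation}
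This map multiplies by $s$ every correlator that contains $a_i$. Since the $F_i$ are commuting involutions,
\begin{equation}
T_i(s)T_i(t)=T_i(st),\qquad T_i(-s)=F_iT_i(s).
\label{rules}
\end{equation}
We write $F_E=\prod_{i\in E}F_i$. Each $F_E$ preserves $\cH_k$, and hence so does $T_i(s)$ for $|s|\le1$. If ideal measurements give the correlations $P_0$, measurements of sharpness $0<\eta_i\le1$ give
\begin{equation}
P=T_1(\eta_1)\cdots T_N(\eta_N)P_0 .
\label{P}
\end{equation}

We assume that there is a sharpness $0<\tau<1$ at which each observer can measure all of his or her observables jointly, and that no-signaling holds. Explicitly, for every proper subset $J$ of the observers,
\begin{equation}
\Big[\prod_{j\in J}T_j(\tau)P_0\Big](a|x)
=\sum_{\lambda}Q(\lambda,a_{J^c}|x_{J^c})\prod_{j\in J}\delta_{a_j,\lambda_j(x_j)} .
\label{joint}
\end{equation}
Here $\lambda_j$ is the list of values produced by the joint measurement of observer $j$, and $Q$ is a probability distribution. By no-signaling, the marginal $Q(\lambda)$ does not depend on $x_{J^c}$. We may therefore use $\lambda$ as a hidden variable. Given $\lambda$, each member of $J$ forms a group alone and $J^c$ forms one more group, so
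\begin{equation}
\prod_{j\in J}T_j(\tau)P_0\in\cH_{k}\qquad\text{if } |J|=k-1 .
\label{base}
\end{equation}
For $k=2$ this is the known strengthening of the statement of Ref.~\cite{xr} from an inequality to a model. By itself it says nothing about $P$ when every $\eta_i$ exceeds $\tau$.

{\it Derivation of the three-particle model}~~The main step is that two observers can pool their unsharpness. Suppose that
\begin{equation}
0<u\le s,t\le v,\qquad uv=st,\qquad u<v,
\end{equation}
and define $\xi=(s+t)/(v+u)$ and $\zeta=(s-t)/(v-u)$. Clearly $|\zeta|\le1$. Also $|\xi|\le1$, because
\begin{equation}
(s+t)^2=(s-t)^2+4st\le(v-u)^2+4uv=(v+u)^2 .
\end{equation}
We claim that
\begin{align}
T_1(s)T_2(t)={}&\frac{(1+\xi)(1+\zeta)}{4}\,T_1(v)T_2(u)
+\frac{(1+\xi)(1-\zeta)}{4}\,T_1(u)T_2(v)\nonumber\\
&+\frac{(1-\xi)(1+\zeta)}{4}\,T_1(-u)T_2(-v)
+\frac{(1-\xi)(1-\zeta)}{4}\,T_1(-v)T_2(-u).
\label{transfer}
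\end{align}
Indeed, $T_1(y)T_2(z)$ is an affine function of $y+z$, $y-z$, and $yz$. The four weights are nonnegative and sum to one. Under them the means of these three quantities are $\xi(v+u)=s+t$, $\zeta(v-u)=s-t$, and $uv=st$. This proves Eq.~(\ref{transfer}). Reference~\cite{porto} gives a two-observer decomposition with the same purpose for the Pauli pair at $s=t=2^{-1/4}$.

Now let $N=3$. Apply Eq.~(\ref{transfer}) to the first two observers with $(u,v)=(\eta_1\eta_2,1)$. In each resulting term one of them has sharpness $\eta_1\eta_2$ and the other has sharpness $1$, up to reversal of outcomes. Apply it again to the former observer and the third, with $(u,v)=(\eta_1\eta_2\eta_3,1)$. A step with $u=v$ is simply omitted. We find that $P$ is a mixture of correlations
\begin{equation}
F_E\,T_j(\eta_1\eta_2\eta_3)P_0,\qquad j=1,2,3 .
\end{equation}
By Eqs.~(\ref{rules}) and (\ref{base}), $P\in\cH_2$ whenever $\eta_1\eta_2\eta_3\le\tau$.

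{\it Derivation of the $N$-particle model}~~We iterate Eq.~(\ref{transfer}), as is done with pairwise transfers in majorization theory \cite{hlp}. Let $0<l<h$ and $s_1,\dots,s_N\in[l,h]$. Suppose that two of these numbers, $s$ and $t$, lie in the open interval $(l,h)$. Choose
\begin{equation}
v=\min(h,st/l),\qquad u=st/v=\max(st/h,l).
\end{equation}
Then $l\le u<s,t<v\le h$, and at least one of $u,v$ is an endpoint of $[l,h]$. Each term of Eq.~(\ref{transfer}) thus has fewer parameters in $(l,h)$, once signs are extracted with Eq.~(\ref{rules}). After finitely many steps we obtain
\begin{equation}
\prod_iT_i(s_i)\in\operatorname{conv}\Big\{F_E\prod_iT_i(s_i')\;:\;
s'\in[l,h]^N,\ \prod_is_i'=\prod_is_i,\ \text{at most one } s_i'\in(l,h)\Big\}.
\label{pool}
\end{equation}
This holds for any commuting linear involutions $F_i$, and $h$ may exceed $1$. Both facts will be needed in Sec.~IV.

Define
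\begin{equation}
W=\tau^{N-k+1}\prod_{i=1}^N\max(1,\eta_i/\tau),\qquad w=\max(1,W),
\label{W}
\end{equation}
and let $\mathcal R$ be the set of all $\frac{w+1}{2}H_1-\frac{w-1}{2}H_2$ with $H_1,H_2\in\cH_k$. This set is convex, contains $\cH_k$, and is preserved by every $T_i(s)$ with $|s|\le1$. We show that $P\in\mathcal R$.

If $\eta_i<\tau$, then $T_i(\eta_i)=T_i(\eta_i/\tau)T_i(\tau)$, and replacing $\eta_i$ by $\tau$ leaves $W$ unchanged. So we may suppose that all $\eta_i$ lie in $[\tau,1]$, in which case $W=\tau^{1-k}\prod_i\eta_i$. By Eq.~(\ref{pool}) with $[l,h]=[\tau,1]$, we may further suppose that at most one $\eta_i$ lies in $(\tau,1)$. This again leaves $W$ unchanged. Order the observers so that $\eta_1\le\dots\le\eta_N$, and put
\begin{equation}
H=T_1(\tau)\cdots T_{k-1}(\tau)P_0,
\end{equation}
which lies in $\cH_k$ by Eq.~(\ref{base}).

If $\eta_{k-1}=\tau$, then $P=\prod_{i\ge k}T_i(\eta_i)H\in\cH_k$. Otherwise $\eta_{k-1}>\tau$, which forces $\eta_k=\dots=\eta_N=1$. Then
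\begin{equation}
P=\prod_{j<k}T_j(\eta_j/\tau)\,H .
\end{equation}
Expanding with Eq.~(\ref{T}) expresses $P$ as a real combination of the correlations $F_EH\in\cH_k$. The coefficients sum to $1$. Since each $\eta_j/\tau\ge1$, their absolute values sum to $\prod_{j<k}(\eta_j/\tau)=W=w$. Collecting the positive and the negative terms gives $P\in\mathcal R$.

We have therefore proved that
\begin{equation}
P\in\cH_k\qquad\text{if } W\le1,
\label{model}
\end{equation}
and that every real linear functional $\beta$ with $|\beta|\le1$ on $\cH_k$ satisfies
\begin{equation}
|\beta(P)|\le\max(1,W).
\label{upper}
\end{equation}
Neither statement restricts the number of settings.

\section{exact bounds on the sharpness and the maximal violation}

{\it Quantum joint measurements}~~A dichotomous measurement has effects $(I\pm A)/2$ with $A$ Hermitian. We say that it has sharpness at most $\eta$ if $\|A\|\le\eta$. The unsharp spin observables $A=\eta\,\mathbf a\cdot\boldsymbol\sigma$ of Ref.~\cite{xr} are examples. Writing the observables of observer $i$ as $A=\eta_iB$ with $\|B\|\le1$ puts the correlations in the form (\ref{P}).

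Any two such observables $B,B'$ are jointly measurable at $\tau=1/\sqrt2$, in any dimension \cite{bhss,banik}. For $\alpha,\alpha'=\pm1$, take
\begin{equation}
G_{\alpha\alpha'}=\frac18\Big(I+\frac{\alpha B+\alpha'B'}{\sqrt2}\Big)^2+\frac1{16}\big(2I-B^2-B'^2\big).
\end{equation}
These operators are positive, and their marginals are $(I+\alpha B/\sqrt2)/2$ and $(I+\alpha'B'/\sqrt2)/2$. The Born rule then gives Eq.~(\ref{joint}) for every state.

Let $V_k$ be the supremum of $|\beta(P)|$ over all states, all pairs of observables of sharpness at most $\eta_i$, and all $\beta$ with $|\beta|\le1$ on $\cH_k$. Equation~(\ref{upper}) bounds $V_k$ by the right side of Eq.~(\ref{main}). The normalization functional gives $V_k\ge1$. It remains to attain the value $W$ when $W>1$.

{\it Attainment of the bound}~~We use the inequalities of Bancal \textit{et al.} \cite{bancal} on a subset of the observers, and include a proof for completeness. Let $S=\{i:\eta_i>1/\sqrt2\}$, $n=|S|$, and $g=k-(N-n)$. Then
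\begin{equation}
W=2^{(g-1)/2}\prod_{i\in S}\eta_i ,
\end{equation}
so $W>1$ implies $2\le g\le n$. Fix the settings outside $S$, and let $E(x)$ be the expectation of $\prod_{i\in S}a_i$ for $x\in\{0,1\}^S$. With $|x|$ the number of ones in $x$, define
\begin{equation}
Z=\sum_{x}\ii^{|x|}E(x),\qquad
\beta=2^{g-n}\operatorname{Re}\big[(1+\ii)^{1-g}Z\big].
\label{MS}
\end{equation}

To bound $\beta$ on $\cH_k$ it suffices to consider deterministic correlations of the form (\ref{hybrid}). At least $g$ of the groups meet $S$, and by merging groups we may take exactly $g$. Then $Z=Z_1\cdots Z_g$. A group with $n_j$ members in $S$ contributes a sum $Z_j$ of $2^{n_j-1}$ terms $\pm1$ and $2^{n_j-1}$ terms $\pm\ii$. Thus $Z_j$ lies in the square with corners $2^{n_j-1}(1+\ii)\ii^r$, $r=0,1,2,3$. By multilinearity, $(1+\ii)^{1-g}Z$ lies in the square with corners $2^{n-g}(1+\ii)\ii^r$. Hence $|\beta|\le1$ on $\cH_k$. For $n=N$ and $g=2$ this is SI.

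Now let each observer measure $\eta_i\sigma_1$ or $\eta_i\sigma_2$, and let the observers in $S$ share the GHZ state
\begin{equation}
\frac{1}{\sqrt2}\Big(\ket0^{\otimes n}+e^{\ii\pi(g-1)/4}\ket1^{\otimes n}\Big).
\end{equation}
Since $\sigma_1+\ii\sigma_2=2\ket0\!\bra1$, we get $Z=2^{n-1}e^{\ii\pi(g-1)/4}\prod_{i\in S}\eta_i$, and so $\beta=W$. This proves Eq.~(\ref{main}). Together with Eq.~(\ref{model}), it shows that all two-setting quantum correlations of sharpness at most $\eta_1,\dots,\eta_N$ lie in $\cH_k$ if and only if
\begin{equation}
\prod_{i=1}^N\max\big(1,2\eta_i^2\big)\le2^{N-k+1}.
\label{criterion}
\end{equation}
The same criterion is exact when the measurements are fixed to be the Pauli pair.

{\it Consequences}~~For equal sharpness, Eq.~(\ref{criterion}) reads
\begin{equation}
\eta\le2^{-(k-1)/(2N)} .
\end{equation}
With $k=N$ this gives the Bell threshold of the Pauli pair for every $N$. Its first two values, $2^{-1/4}$ and $2^{-1/3}$, agree with Ref.~\cite{pgq}. For sharp measurements, $V_N=2^{(N-1)/2}$ is the value known for full-correlation inequalities \cite{ww}.

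With $k=2$, genuine multipartite nonlocality is possible if and only if
\begin{equation}
\eta_1\eta_2\cdots\eta_N>\frac1{\sqrt2}.
\label{product}
\end{equation}
To see this, note that if some $\eta_i\le1/\sqrt2$, then Eq.~(\ref{criterion}) holds and Eq.~(\ref{product}) fails. Otherwise the maxima in Eq.~(\ref{criterion}) can be dropped. The value $2^{-1/4}$ of Ref.~\cite{porto} is thus replaced by the optimal $2^{-1/(2N)}$. For example, at sharpness $0.99$ no state of $35$ or more particles shows genuine multipartite nonlocality with two dichotomous settings.

Our models need only quantum correlations inside a group, whereas Eq.~(\ref{MS}) allows arbitrary signaling there. The threshold (\ref{product}) is therefore the same for the intermediate no-signaling and time-ordered definitions \cite{defs}.

It also stays the same if each observer may measure all three observables $\eta_i\sigma_1,\eta_i\sigma_2,\eta_i\sigma_3$. Let $l=\prod_i\eta_i\le1/\sqrt2$ and $h=1$ in Eq.~(\ref{pool}). Then $P$ is a mixture of correlations $F_ET_j(l)P_0$. Steffinlongo and Renner \cite{sr} proved that three Pauli observables of sharpness at most $1/\sqrt2$ give local bipartite correlations for every state and all measurements of the second party. Taking that party to be all observers other than $j$ gives $P\in\cH_2$.

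Finally, consider arbitrary no-signaling correlations $P_0$ with two settings. Equation~(\ref{joint}) holds with $\tau=1/2$, since an observer can measure a random setting and guess the other value. So $P\in\cH_2$ whenever $\prod_i\eta_i\le1/2$. This is also exact. The no-signaling correlations
\begin{equation}
P_0(a|x)=2^{-N}\big[1+(-1)^{|x|(|x|-1)/2}a_1\cdots a_N\big]
\end{equation}
give $\beta(P)=2\prod_i\eta_i$ in Eq.~(\ref{MS}) with $n=N$ and $g=2$.

\section{bounds on the number of observers for arbitrary qubit measurements}

Let $\{M_{a|x}\}$ be a finite incompatible set of qubit positive operator valued measures (POVMs), with any finite number of outcomes. Its unsharp version has effects $D_\eta(M_{a|x})$, where
\begin{equation}
D_\eta(X)=\eta X+(1-\eta)\tr(X)\,I/2 .
\end{equation}
Let $\eJ<1$ be the largest sharpness at which the set is jointly measurable. Measuring a randomly chosen setting shows that $\eJ>0$. Let $\eB(N)$ be the largest $\eta\le1$ at which $N$ observers, all using this set, obtain Bell-local correlations from every state. Reference~\cite{pgq} proves that $\eB(N)\to\eJ$, without a rate. We show that, for all $N\ge2$,
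\begin{equation}
\frac{1+2\eJ^{-1/N}}{3}\;\le\;\frac{\eB(N)}{\eJ}\;\le\;2\big(1+\sqrt3\big)^{1/\lfloor N/2\rfloor}-1 .
\label{rate}
\end{equation}

{\it Derivation of the lower bound}~~For $j=1,2,3$, define $T^{(j)}(s)$ by Eq.~(\ref{T}) with the involution $X\mapsto\sigma_jX\sigma_j$. It fixes $I$ and $\sigma_j$ and multiplies the other two Pauli operators by $s$. Put $s=\eJ^{-1/N}$ and $\eta=\eJ(1+2s)/3\le1$. Then
\begin{equation}
D_\eta=\frac13\sum_{j=1}^3T^{(j)}(s)D_{\eJ} .
\end{equation}
Expand $D_\eta^{\otimes N}$ and apply Eq.~(\ref{pool}) to each term, with $[l,h]=[1,1/\eJ]$. The product of the parameters is $s^N=h$. So in every resulting term one parameter equals $h$ and all the others equal $1$.

Up to local Pauli rotations, such a term has $N-1$ observers measuring the jointly measurable set $D_{\eJ}(M_{a|x})$. The remaining observer has the operators $T^{(j)}(1/\eJ)D_{\eJ}(M_{a|x})$. The map $T^{(j)}(1/\eJ)D_{\eJ}$ fixes $I$, multiplies one Bloch component by $\eJ$, and leaves the other two unchanged. It is therefore positive and unital, and these operators form valid POVMs. With $N-1$ observers measuring jointly, the correlations of each term are local, by the argument that gave Eq.~(\ref{base}). Their mixture is local too, which proves the lower bound.

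{\it Derivation of the upper bound}~~We first turn incompatibility into a positive map, following Refs.~\cite{pgq,amh}, and symmetrize this map as in Ref.~\cite{mrw}. We then estimate the number of particles using random Clifford codes, a standard tool of error detection \cite{dlt,abe}.

Let $n=\lfloor N/2\rfloor$. For odd $N$ we ignore one observer. Given an $n$-qubit Clifford unitary $C$, let $K_C\ket\chi=C\big(\ket\chi\otimes\ket0^{\otimes(n-1)}\big)$ be the associated encoding of a qubit. By an encoded Bell pair we mean a stabilizer state
\begin{equation}
\ket{\psi}=(K_C\otimes K_{C'})\ket\phi,\qquad \ket\phi=(\ket{00}+\ket{11})/\sqrt2 .
\label{code}
\end{equation}
We write $\psi$ and $\phi$ for the density operators. Let $\eta\le1$ be such that $\eta/\eJ$ exceeds the right side of Eq.~(\ref{rate}). Choose $\eta_0\in(\eJ,\eta)$ with
\begin{equation}
\Big(\frac{1+\eta/\eta_0}{2}\Big)^n>1+\sqrt3 .
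\label{margin}
\end{equation}
We suppose that every encoded Bell pair gives local correlations at sharpness $\eta$, and derive a contradiction.

The families $\big(\sum_\lambda\delta_{a,\lambda(x)}G_\lambda\big)_{a,x}$ with $G_\lambda\ge0$ form a closed convex cone. Since $\eta_0>\eJ$, this cone does not contain $\big(D_{\eta_0}(M_{a|x})\big)_{a,x}$. A separating hyperplane gives Hermitian operators $Y_{a|x}$ such that
\begin{equation}
Y_\lambda\equiv\sum_xY_{\lambda(x)|x}\ge0\quad\text{for every assignment }\lambda,
\end{equation}
and such that the affine function
\begin{equation}
\sum_{a,x}\tr\big[Y_{a|x}D_s(M_{a|x})\big]=y_0-sy
\label{affine}
\end{equation}
is negative at $s=\eta_0$. It is nonnegative at $s=\eJ$. Hence $y>0$ and $y_0\ge\eJ y>0$. We normalize to $y_0=1$, so that $y>1/\eta_0$.

Define the qubit map
\begin{equation}
\Phi(X)=\sum_{a,x}\tr\big[XD_\eta(M_{a|x})\big]\,Y_{a|x}.
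\end{equation}
If the correlations of $\psi$ are a mixture of deterministic local strategies with weights $Q$, then
\begin{equation}
\Phi^{\otimes2n}(\psi)=\sum_{\lambda_1,\dots,\lambda_{2n}}Q(\lambda_1,\dots,\lambda_{2n})\,
Y_{\lambda_1}\otimes\dots\otimes Y_{\lambda_{2n}} .
\label{sep}
\end{equation}
This operator is fully separable, meaning that it is a sum of products of positive operators. The same computation for a single observer shows that $\Phi$ is a positive map.

Now average $U^\dagger\Phi(UXU^\dagger)U$ over the single-qubit Clifford unitaries $U$. In the basis $(I,\sigma_1,\sigma_2,\sigma_3)$ this removes the off-diagonal entries of $\Phi$ and equalizes its last three diagonal entries. By Eq.~(\ref{affine}), the first diagonal entry is $1$ and the sum of all four is $1-\eta y$. The average is therefore $D_{-\mu}$ with $\mu=\eta y/3>0$, and positivity gives $\mu\le1$.

The family (\ref{code}) is invariant under single-qubit Clifford unitaries. Averaging independently at each site in Eq.~(\ref{sep}) thus shows that $D_{-\mu}^{\otimes2n}(\psi)$ is fully separable. Applying the positive map $D_{-1}$ at each site, we conclude that
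\begin{equation}
D_\mu^{\otimes2n}(\psi)\ \text{is fully separable for every encoded Bell pair }\psi .
\label{contra}
\end{equation}

Put $d=2^n$. The channel $D_\mu^{\otimes n}$ applies a random Pauli operator, which is the identity with probability $f=[(1+3\mu)/4]^n$. By Eq.~(\ref{margin}),
\begin{equation}
df=\Big(\frac{1+\eta y}{2}\Big)^n>1+\sqrt3 .
\label{df}
\end{equation}
Conjugation by a uniformly random Clifford unitary sends each nonidentity Pauli operator to a uniformly random nonidentity one, up to sign. Moreover, the sum of $\Sigma X\Sigma$ over all $d^2$ Pauli operators $\Sigma$ is $d\tr(X)I$. For a qubit operator $X$ these two facts give
\begin{equation}
\mathbb E_C\,K_C^\dagger\,D_\mu^{\otimes n}\big(K_CXK_C^\dagger\big)\,K_C=pX+q\tr(X)I,
\qquad p=\frac{d^2f-1}{d^2-1},\quad q=\frac{d(1-f)}{d^2-1}\ge0 .
\end{equation}
Taking $C$ and $C'$ independent, we obtain
\begin{equation}
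\mathbb E_{C,C'}\,(K_C\otimes K_{C'})^\dagger\,D_\mu^{\otimes2n}(\psi)\,(K_C\otimes K_{C'})
=p^2\phi+(pq+q^2)\,I\otimes I .
\label{decoded}
\end{equation}
By Eq.~(\ref{contra}) this two-qubit operator is separable, so its partial transpose is positive. That partial transpose has the eigenvalue $-p^2/2+pq+q^2$, which is negative if $p>(1+\sqrt3)q$. But Eq.~(\ref{df}) gives
\begin{equation}
p-dfq=\frac{d^2f^2-1}{d^2-1}>0,\qquad\text{so}\qquad p>dfq\ge(1+\sqrt3)q .
\end{equation}
This is the required contradiction. Some encoded Bell pair gives nonlocal correlations, and Eq.~(\ref{rate}) follows.

{\it Number of observers}~~Write $\eta=(1+\epsilon)\eJ\le1$ with $\epsilon>0$, and let $N_{\min}$ be the least number of observers that can obtain nonlocal correlations. Locality for all states persists when $\eta$ is lowered, because the extra noise can be absorbed into the state. Equation~(\ref{rate}) therefore gives
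\begin{equation}
\frac{\ln(1/\eJ)}{\ln(1+3\epsilon/2)}<N_{\min}\le
2\left\lfloor\frac{\ln(1+\sqrt3)}{\ln(1+\epsilon/2)}\right\rfloor+2 .
\label{number}
\end{equation}
So $N_{\min}$ has exact order $1/\epsilon$ for every fixed set. The upper bound is about $4.02/\epsilon$ for small $\epsilon$, whatever the numbers of settings and outcomes.

For spin observables, Eq.~(\ref{model}) with $\tau=\eJ$ and $k=N$ improves the lower bound to $\ln(1/\eJ)/\ln(1+\epsilon)$. As an example, the trine measurements have $\eJ=2/3$ and violate no bipartite inequality at $\eta=0.67$ \cite{bene}. At that sharpness they need at least $82$ observers, and $806$ are enough.

\section{conclusion}

Unsharpness that is spread over many observers can be concentrated on a few of them, at a fixed product of the sharpnesses. Joint measurements and no-signaling therefore give hybrid models even when all the measurements actually performed are incompatible. For two dichotomous settings these models are optimal for every $N$ and every number of groups, and they fix the largest quantum violation of all the corresponding inequalities. For arbitrary qubit measurements, the same decomposition and an encoded Bell pair determine the required number of observers up to a factor that stays bounded near the threshold. We have not determined the best constants in Eq.~(\ref{number}). Nor do our results decide whether every incompatible set in dimension greater than two gives multipartite nonlocality \cite{pgq}.

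\end{document}
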